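\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Weak and Strong Extremals in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all pairs $(n,m)$ for which weak extremal quasiconvex quadratic forms on $n\times m$ matrices are strong extremal: this happens exactly when $\min(n,m)\le 2$ or $n=m=3$. The sizes $3\times m$ with $m\ge4$ are settled by an explicit $3\times4$ counterexample. We also extend the $3\times 3$ theorem of Blekherman--Rai\c{t}\u{a}--Shankar--Sinn (arXiv:2204.10625) to every real projective variety of degree at most its codimension plus two whose real points are smooth. On such a variety, a nonzero nonnegative quadratic form from which no square can be subtracted spans an extreme ray. The degree bound is optimal. The proof is independent of the earlier one and also covers quaternary quartics.
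\end{abstract}

\section{Introduction}

In the Theory of Composites, the translation method turns quasiconvex quadratic forms into bounds on effective tensors. Milton \cite{M90} observed that the best bounds come from forms that lose quasiconvexity when any nonzero convex form is subtracted. These are now called \emph{weak extremals}. Every quasiconvex quadratic form is a weak extremal plus a convex form (see \cite[Sec.~2]{BRSS}). Convex Analysis supplies a second notion, the \emph{strong extremals}, which span the extreme rays of the cone modulo null Lagrangians. This leads to the question:
\begin{quote}
For which matrix sizes are weak extremals strong extremals?
\end{quote}

If $\min(n,m)\le2$, quasiconvex quadratic forms on $\R^{n\times m}$ are polyconvex \cite{T}, so the only weak extremals are null Lagrangians. Harutyunyan--Hovsepyan \cite[Sec.~2]{HH} added two copies of the Choi--Lam form \cite{CL} to give a negative answer for $n,m\geq4$. A positive answer for $n=m=3$ was conjectured by Harutyunyan--Milton \cite{HM} and is the main theorem of Blekherman--Rai\c{t}\u{a}--Shankar--Sinn \cite{BRSS}. (The recent paper \cite{HA} still lists this case as open; we do not use the proof in \cite{BRSS}.) None of these results covers $\R^{3\times m}$ with $m\ge4$. We complete the picture.

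\begin{theorem}\label{thm:range}
The following are equivalent:
\begin{enumerate}
\item every weak extremal quasiconvex quadratic form on $\R^{n\times m}$ is a null Lagrangian or a strong extremal;
\item $\min(n,m)\le2$ or $n=m=3$.
\end{enumerate}
\end{theorem}

In the language of Real Algebraic Geometry, these forms are the nonnegative quadratic forms on the Segre variety $\P^{n-1}\times\P^{m-1}$. Its degree is $\binom{n+m-2}{n-1}$ and its codimension is $(n-1)(m-1)$, so the second condition says precisely that $\deg\le\codim+2$. Our second result shows that this inequality is the reason for the positive answer.

\begin{theorem}\label{thm:variety}
Let $X\subset\P^N$ be a nondegenerate, geometrically irreducible real variety with
\[
\deg X\le\codim X+2 .
\]
Suppose that $X(\R)$ is nonempty and consists of smooth points. Let $F\ne0$ be a quadratic form that is nonnegative on $X(\R)$, such that $F-\ell^2$ is not nonnegative on $X(\R)$ for any linear form $\ell\neq 0$. Then $F$ spans an extreme ray of the cone of nonnegative quadratic forms on $X$.

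The conclusion fails for a smooth curve with $\deg X=\codim X+3$.
\end{theorem}

Here forms are taken modulo the ideal of $X$. The theorem applies to biquadratics in $(3,3)$ variables, ternary sextics, quaternary quartics and triquadratics in $(2,2,2)$ variables. It also applies to the Grassmannian $\mathrm{Gr}(2,5)$, and to smooth cubic hypersurfaces and smooth intersections of two quadrics of any dimension with a real point. It is the next step after the theorem of Blekherman--Smith--Velasco \cite{BSV}, which says that for $\deg X=\codim X+1$ there are no nonzero weak extremals at all.

\begin{cor}\label{cor:KM}
For $X$ as in Theorem \ref{thm:variety}, every nonnegative quadratic form is a sum of squares plus at most one form spanning an extreme ray.
\end{cor}

Apart from \cite{BRSS}, the closest earlier results concern particular varieties. Kunert--Scheiderer \cite{KS} describe extreme ternary sextics, and Baldi--Blekherman--Sinn \cite{BBS} describe the faces for elliptic normal curves. Coleman--Pasechnik \cite{CP}, building on work of Illmer and Netzer, prove the decomposition of Corollary \ref{cor:KM} for \emph{strictly positive} ternary sextics and quaternary quartics. Their extreme forms have ten nondegenerate zeros. Theorem \ref{thm:variety} assumes nothing about the number or the type of the zeros.

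We prove it in Section \ref{sec:weak-strong} by projecting repeatedly from zeros of $F$. Projection from points is also used in \cite{BIJV} to study faces of these cones. The process ends at a cubic hypersurface (Section \ref{sec:cubic}) or at a line of zeros (Section \ref{sec:line}). The counterexamples are in Section \ref{sec:counterexample}. The proof needs smoothness only at the zeros of $F$; we do not know whether it can be dropped there too.

\section{Biquadratics and varieties of small degree}\label{sec:prel}

A quadratic form $\Phi$ on $\R^{n\times m}$ is quasiconvex if and only if the biquadratic $F(x,y)=\Phi(x\otimes y)$ is nonnegative, and it is a null Lagrangian if and only if $F=0$. Extremality of $\Phi$, in either sense, means extremality of $F$ in the cone $\PB_{n,m}$ of nonnegative biquadratics. See \cite[Sec.~2]{BRSS} for this dictionary.

From now on a \textbf{variety} $X\subset\P^N$ is defined over $\R$, geometrically integral and nondegenerate, and has a smooth real point. We write $d$ for its dimension, $c$ for its codimension, $I$ for its ideal and $R$ for its real homogeneous coordinate ring. Let $X_{\rm cl}$ be the Euclidean closure of the set of smooth real points, and let $P_X\subset R_2$ be the cone of forms nonnegative on $X_{\rm cl}$. Inequalities between forms are understood on real representatives of points of $X_{\rm cl}$, and \textbf{zeros} are zeros in $X_{\rm cl}$. We write $A\lesssim B$ if $A\le CB$ for some constant $C$.

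The real points of any nonempty Zariski open set of smooth points are dense in $X_{\rm cl}$. Hence inequalities are preserved by real birational maps, a fact we use throughout.

\begin{definition}
For $F\in P_X$, consider the vector spaces
\[
V_F=\{\ell\in R_1\colon \ell^2\lesssim F\},\qquad U_F=\{G\in R_2\colon |G|\lesssim F\}.
\]
We call $F$ a \textbf{weak extremal} if $V_F=0$, and a \textbf{strong extremal} if $\dim U_F=1$.
\end{definition}

The space $U_F$ is the span of the smallest face containing $F$, so these are the usual notions. By compactness, a weak extremal has a zero. If $G\in U_F$ and $C$ is large, then $CF+G$ has the same zeros and the same two spaces as $F$.

We will use the following form of Glaeser's inequality \cite{G}.

\begin{lemma}\label{lem:glaeser}
Let $F,G$ be smooth functions on a Riemannian manifold with $|G|\le CF$, $C>0$. Then $|\nabla G|^2\le C'F$ on each compact set. In particular, $G$ and $\nabla G$ vanish at the zeros of $F$.
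\end{lemma}
\begin{proof}
Let $H\geq0$ be smooth. In a chart, $0\le H(z)+\nabla H(z)\cdot h+M|h|^2$ for small $h$ and large $M$. The choice $h=-\nabla H(z)/2M$ gives $|\nabla H|^2\le4MH$. Apply this to $H=CF\pm G$.
\end{proof}

We also need the following classical facts \cite{EH}. We always have $\deg X\ge c+1$ and $\dim I_2\le\binom{c+1}2$. Equality in either bound is equivalent to equality in the other (see also \cite[Sec.~3]{BSV}), and then $X$ has \textbf{minimal degree}. Such a variety is projectively normal. It is a linear space or a (possibly trivial) cone over a smooth quadric, a smooth rational normal scroll, or the Veronese surface. In particular $X_{\rm cl}=X(\R)$.

\begin{lemma}\label{lem:minimal}
If $X$ has minimal degree and $F\in P_X$, then $U_F\subset V_F\cdot V_F$, the span of the products of two elements of $V_F$.
\end{lemma}
\begin{proof}
By \cite[Thm.~1.1]{BSV}, every element of $P_X$ is a sum of squares. For $G\in U_F$ and $C$ large, the linear forms in such representations of $CF\pm G$ lie in $V_F$.
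\end{proof}

\begin{theorem}[Brodmann--Schenzel \cite{BSch}]\label{thm:BS}
If $\deg X=c+2$, then over $\C$ one of the following holds:
\begin{enumerate}
\item $X$ is the projection of a variety $\widetilde X\subset\P^{N+1}$ of minimal degree from a point outside $\widetilde X$;
\item $X$ is arithmetically normal and arithmetically Gorenstein.
\end{enumerate}
\end{theorem}

In the second case we call $X$ a \textbf{normal del Pezzo variety}. Its $h$-vector has sum $c+2$, so it is $(1,c,1)$. Therefore
\begin{equation}\label{eq:dP}
\dim I_2=\tbinom{c+1}{2}-1,\qquad \omega_X\cong\cO_X(1-d).
\end{equation}
An Artinian reduction of $R$ is the apolar algebra of a nondegenerate quadric in $c$ variables. Hence $I$ is generated by quadrics if $c\ge2$.

\section{Weak extremals which are strong extremals}\label{sec:weak-strong}

Projection creates singular points, so we prove a statement that allows them.

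\begin{theorem}\label{thm:main}
Suppose that $\deg X\le c+2$. Let $F\in P_X$ be a weak extremal all of whose zeros are smooth points of $X$. Then $\dim U_F\le1$.
\end{theorem}

Two cases are postponed to the next two sections.

\begin{prop}\label{prop:cubic}
Theorem \ref{thm:main} holds if $X$ is a cubic hypersurface.
\end{prop}

\begin{prop}\label{prop:line}
Theorem \ref{thm:main} holds if $X$ is a normal del Pezzo variety with $c\geq2$ and $F$ vanishes on a real line $\Lambda\subset X$ containing a smooth real point.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ has minimal degree, then $U_F=0$ by Lemma \ref{lem:minimal}. So let $\deg X=c+2$. We use induction on $c$, starting from Proposition \ref{prop:cubic} for $c=1$. Let $c\ge2$.

Suppose that we are in the first case of Theorem \ref{thm:BS}. Comparing degrees shows that $\widetilde X\to X$ is birational. Thus $\widetilde X$ is the normalization of $X$, embedded by the complete linear system of $\cO(1)$, and so it is defined over $\R$. The space $R_1$ is a hyperplane in the space of linear forms on $\widetilde X$. Since $V_F=0$, the corresponding space $\widetilde V_F$ on $\widetilde X$ has dimension at most one. Lemma \ref{lem:minimal} gives $\dim U_F\le1$.

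Now let $X$ be a normal del Pezzo variety. By Proposition \ref{prop:line}, we may assume that $F$ vanishes on no real line of $X$ through a smooth real point. Choose a zero $p$ and coordinates $(\zeta,v)$ with $p=(1,0)$. The quadrics of $I_2$ have the form $\zeta a(v)+q(v)$, and the linear forms $a$ that occur fill the conormal space at $p$.

This has two consequences. First, $\zeta=-q/a$ on $X$, so the projection from $p$ is birational onto a variety $X'$. It has degree $c+1$ and codimension $c-1$. Second, by Lemma \ref{lem:glaeser}, every $G\in U_F$ is congruent modulo $I_2$ to a form in $v$ alone. So $F$ is a weak extremal on $X'$ with the same space $U_F$.

It remains to check that each zero $v$ of $F$ on $X'$ is a smooth point. The projection extends to a morphism $\mathrm{Bl}_pX\to X'$. Its fibre over $v$ is a subscheme of the line $\{(\zeta,\lambda v)\}$ and satisfies the equations
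\[
\zeta a(v)+\lambda q(v)=0\qquad\text{for all }\zeta a+q\in I_2 .
\]
If all these equations were trivial, the line would lie in $X$, because $I_2$ generates $I$. Then $F$ would vanish on it, contrary to our assumption. So the fibre is one reduced point, and the morphism is an isomorphism over a neighborhood of $v$. This point is a limit of smooth real points of $X$. It therefore lies over a zero of $F$ on $X$, possibly $p$, and so it is a smooth point of $\mathrm{Bl}_pX$. The induction hypothesis now applies to $X'$.
\end{proof}

This proves the positive part of Theorem \ref{thm:variety}, and with it the implication from (2) to (1) in Theorem \ref{thm:range}.

\begin{proof}[Proof of Corollary \ref{cor:KM}]
We use Milton's subtraction of a maximal convex form. The positive semidefinite quadratic forms $Q$ on $\R^{N+1}$ with $Q\le F$ on $X(\R)$ form a compact set, because $X(\R)$ spans. If $Q$ has maximal trace in this set, then $F-Q$ is a weak extremal. By Theorem \ref{thm:main}, it is zero or spans an extreme ray.
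\end{proof}

\section{Cubic hypersurfaces}\label{sec:cubic}

We prove Proposition \ref{prop:cubic}. Let $X=\{f=0\}$. Elements of $R_2$ are now simply quadratic forms on $\R^{N+1}$. At a zero $p$ of $F$, Lemma \ref{lem:glaeser} shows that $\nabla G(p)$ is a multiple of $\nabla f(p)$ for all $G\in U_F$. We distinguish two cases according to whether these multiples all vanish.

\begin{lemma}\label{lem:case1}
If $\nabla G(p)\ne0$ for some $G\in U_F$ and some zero $p$, then $U_F=\R F$.
\end{lemma}
\begin{proof}
Replacing $F$ by $CF+G$, we may assume that $\nabla F(p)\neq0$. Let $L\ni p$ be a maximal real linear subspace on which both $f$ and $F$ vanish. Smooth points are dense in $\P(L)$, so all its real points are zeros of $F$, and hence all are smooth.

On $L$, the linear map $\nabla F$ and the quadratic map $\nabla f$ are parallel. If $\nabla F|_L$ had rank at least two, its components would be coprime. Then $\nabla f|_L$ would be a linear form times $\nabla F|_L$, and would have a nontrivial real zero, which is impossible. So the rank is one, and $\nabla f|_L$ is a definite quadratic form times a fixed covector $w$. In suitable coordinates $(\zeta,v)$ with $L=\{v=0\}$, we get
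\[
f=w(v)|\zeta|^2+2\zeta\cdot q(v)+k(v),\qquad G=w(v)\,\alpha_G\cdot\zeta+q_G(v)\quad(G\in U_F).
\]
Here $q$ is a vector of quadratic forms, $k$ is a cubic, $q_G$ is a quadratic form, and the $\alpha_G$ are constant vectors with $\alpha_F\neq0$.

Put $\xi=w\zeta+q$ and $\Delta=|q|^2-wk$. Then
\[
wf=|\xi|^2-\Delta(v),\qquad G=\alpha_G\cdot\xi+q_G(v)-\alpha_G\cdot q(v).
\]
We regard each $G$ as a function on the compact set
\[
Y=\{(\xi,v)\colon |v|=1,\ |\xi|^2=\Delta(v)\}.
\]
Let $Y_{\rm cl}$ be the closure of the points of $Y$ that have $w\neq0$ and correspond to smooth points of $X$. Inequalities on $X_{\rm cl}$ are equivalent to inequalities on $Y_{\rm cl}$. The part of $Y$ where $\Delta>0$ is a manifold contained in $Y_{\rm cl}$, and it maps submersively to the sphere $|v|=1$.

We claim that $\Delta(v)>0$ at every zero $(\xi,v)\in Y_{\rm cl}$ of $F$. Suppose that $\Delta(v)=0$, so that $\xi=0$.

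If $w(v)\ne0$, we have a zero of $F$ on $X$ at which $\partial_\zeta f=2\xi=0$. The $\zeta$-directions are then tangent to $X$. But $\partial_\zeta F=w\alpha_F\ne0$, which is impossible at a smooth minimum.

If $w(v)=0$, then $q(v)=0$ and $q_F(v)=0$. Fix $\zeta$ with $\alpha_F\cdot\zeta\ne0$, and fix $v_1$ with $w(v_1)=1$. By the Implicit Function Theorem, $X_{\rm cl}$ contains an arc $(\zeta,\lambda(v+\eta v_1))$, for $\lambda$ near zero, with
\[
\eta=-\lambda^2\frac{k(v)}{|\zeta|^2}+O(\lambda^3).
\]
On this arc
\[
F=-\lambda^3\,\frac{k(v)\,\alpha_F\cdot\zeta}{|\zeta|^2}+O(\lambda^4),
\]
so nonnegativity forces $k(v)=0$. Then $f$ and $F$ vanish on $L+\R v$, contradicting the maximality of $L$. This proves the claim.

Since $w\notin V_F$, the function $F$ has a zero $(\xi,v)$ on $Y_{\rm cl}$. Every $G\in U_F$ is critical there along the sphere $|\xi|^2=\Delta(v)$, so $\alpha_G$ is parallel to $\xi\neq0$. Consequently $g=G-\mu F$ depends only on $v$ for a suitable $\mu\in\R$.

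Near the zeros of $F$, Lemma \ref{lem:glaeser} and the submersion bound the derivatives of $g$ tangent to $|v|=1$ by a multiple of $\sqrt F$. The radial derivative is $2g$ and obeys the same bound. Away from the zeros the bound follows from compactness. Thus all partial derivatives of $g$ lie in $V_F=0$, and $g=0$.
\end{proof}

\begin{lemma}\label{lem:case2}
If $\nabla G(p)=0$ for all $G\in U_F$ and all zeros $p$, then $U_F=\R F$.
\end{lemma}
\begin{proof}
We may assume $F\neq0$. As a form on $\R^{N+1}$, it is not positive semidefinite, since $V_F=0$. Choose $e$ with $F(e)<0$. Let $K$ be the kernel of $F$, and let $p$ be a zero, so that $p\in K$. Expanding $F$ along arcs in $X$ through $p$ shows that $F\ge0$ on the tangent hyperplane at $p$. Hence $F$ has exactly one negative eigenvalue, and $e$ is transversal to $X$ at $p$.

For $z\in K$ near $p$, there is a small $t$ with $z+te\in X_{\rm cl}$. Since $F(z+te)=t^2F(e)$, we must have $t=0$. So $f$ vanishes on $K$, and all real points of $\P(K)$ are zeros. By hypothesis, $K$ lies in the kernel of each $G\in U_F$.

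On $\R^{N+1}/K$, the form $F$ induces a Lorentzian scalar product $\langle\cdot,\cdot\rangle$. Any $G\in U_F$ can be written as $\langle Av,v\rangle$ with $A$ self-adjoint. We fix an auxiliary norm $|\cdot|$ on the quotient. We claim that for each unit representative $z$ of a point of $X_{\rm cl}$, with image $v$, there is a number $\mu$ with
\begin{equation}\label{eq:eigen}
|\mu|\le C,\qquad |Av-\mu v|\le C\sqrt{F(z)},
\end{equation}
where $C$ is independent of $z$.

Fix a large constant $C_0$. If $|v|\le C_0\sqrt{F(z)}$, take $\mu=0$; this covers all $z$ outside a fixed neighborhood of the zeros. Otherwise, Lemma \ref{lem:glaeser} gives
\[
\nabla F(z)=a\nu+O(\sqrt F),\qquad \nabla G(z)=b\nu+O(\sqrt F),
\]
where $\nu$ is the unit normal. As $|\nabla F(z)|$ is comparable to $|v|$ and $C_0$ is large, $|a|$ is comparable to $|v|$, while $b=O(|v|)$. So $\mu=b/a$ satisfies \eqref{eq:eigen}.

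It follows that the quadratic form
\[
G_2(v):=\langle Av,Av\rangle=\langle Av-\mu v,Av-\mu v\rangle+2\mu G(v)-\mu^2F(v)
\]
belongs to $U_F$.

Since $V_F=0$, there is a sequence along which $F(z)/|v|^2\to0$. By \eqref{eq:eigen}, a limit $v_0$ of $v/|v|$ is an isotropic eigenvector of $A$. Subtracting a multiple of $F$ from $G$, we may assume that $Av_0=0$. The image of $A$ then lies in $v_0^\perp$, on which the scalar product is positive semidefinite with kernel $\R v_0$.

Thus $G_2\in U_F$ is a sum of squares, and these squares come from $V_F=0$. So $G_2=0$, and the image of $A$ lies in $\R v_0$. Therefore $G=\pm\ell^2$ with $\ell\in V_F$, and $G=0$.
\end{proof}

\section{Lines of zeros}\label{sec:line}

We prove Proposition \ref{prop:line}. All real points of $\Lambda$ are zeros of $F$, so they are smooth points of $X$. Non-real points of $\Lambda$ may be singular.

Choose coordinates $(s,t,v)$ with $\Lambda=\{v=0\}$. Let $V$ be the space of linear forms in $v$, and let $X'$ be the projection of $X$ from $\Lambda$. For a quadric $Q=sa(v)+tb(v)+q(v)$ containing $\Lambda$, put $DQ=sa+tb$, and let $J=D(I_2)$. The kernel of $D$ on $I_2$ is $I_2(X')$.

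The conormal spaces of $X$ at the smooth points of $\Lambda$ extend to a subbundle $\cK\subset V\otimes\cO_\Lambda$ of rank $c$. We have $J\subset H^0(\cK(1))$, and also $DG\in H^0(\cK(1))$ for $G\in U_F$ by Lemma \ref{lem:glaeser}. The sections in $J$ span the fibre of $\cK(1)$ exactly at the smooth points of $X$. Since $\cK$ is a subbundle of a trivial bundle and $\cK(1)$ is generically generated by sections,
\[
\cK\cong\cO^{c-j}\oplus\cO(-1)^j\qquad\text{for some }j.
\]

\begin{lemma}\label{lem:j}
Either $j=2$, or $j=0$ and $\Lambda$ contains a conjugate pair of singular points of $X$. Moreover, $X\dashrightarrow X'$ is birational and $\dim J\geq 2c-2$, with equality only if $X'$ has minimal degree.
\end{lemma}
\begin{proof}
The quotient of $\Omega_X|_\Lambda$ by its torsion is $\Omega_{\P^N}|_\Lambda/\cK(-1)$, of degree $j-d-1$. By \eqref{eq:dP}, the natural map $\bigwedge^d\Omega_X\to\omega_X$ therefore induces a real map $\cO_\Lambda(j-d-1)\to\cO_\Lambda(1-d)$. It is an isomorphism at smooth points of $X$. So its $2-j$ zeros are singular points, and they come in conjugate pairs. This proves the first assertion.

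Consider the pairs $(a,b)$ with $sa+tb\in J_\C$. If two of them are linearly independent at a general point of $X$, we can solve for $s$ and $t$ in terms of $v$, and the projection is birational. Suppose instead that they are all proportional on $X$.

Assume that a nonzero element of $J_\C$ vanishes at $(s_0:t_0)\in\Lambda$. Then $s_0a+t_0b=0$ on $X$ for every pair, hence identically by nondegeneracy. So all of $J$ vanishes at $(s_0:t_0)$ and at its conjugate. A nonzero element cannot vanish at two points, so this point is real, contradicting smoothness.

Thus no nonzero element of $J_\C$ has a zero, and $J\otimes\cO(-1)\to\cK$ is an isomorphism. Then $j=c$, which forces $c=2$ and $\dim J=2=\dim I_2$. Hence $I_2(X')=0$, and a basis of $J$ satisfies $a_1b_2=a_2b_1$ identically. By unique factorization, either the two basis elements are proportional or $a_1,b_1$ are linearly dependent. Both have been excluded.

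So the projection is birational and $X'$ has codimension $c-2$. Therefore
\[
\dim J=\dim I_2-\dim I_2(X')\geq\tbinom{c+1}2-1-\tbinom{c-1}2=2c-2,
\]
with equality only if $X'$ has minimal degree.
\end{proof}

If $j=2$, then $h^0(\cK(1))=2c-2$. So $J=H^0(\cK(1))$ and $X'$ has minimal degree. Modulo $I_2$, the form $F$ depends on $v$ alone, and Lemma \ref{lem:minimal} on $X'$ gives $F=0$.

From now on let $j=0$, so that $\cK=W\otimes\cO$ for a real subspace $W\subset V$ of dimension $c$. Choose $s,t$ such that the singular points are $\zeta=0$ and $\bar\zeta=0$, where $\zeta=s+it$. At these points $J$ spans conjugate proper subspaces $A,\bar A\subset W_\C$, so $J_\C\subset\zeta A\oplus\bar\zeta\bar A$. By Lemma \ref{lem:j}, equality holds, $\dim A=c-1$, and $X'$ has minimal degree. Smoothness at real points gives $A+\bar A=W_\C$. As functions on the cone over $X'$, we thus have
\begin{equation}\label{eq:zeta}
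\zeta A\subset V_\C\cdot V_\C,\qquad G=\re(\zeta w_G)+q_G\quad(G\in U_F),
\end{equation}
with $w_G\in W_\C$ and $q_G\in V\cdot V$.

\begin{lemma}\label{lem:models}
The cone over $X'$ has a real parametrization of one of the following two types, where $u$ is a vector of free coordinates.
\begin{enumerate}
\item[(a)] $W$ consists of the binary forms of degree $e=c-1$ in $\tau=(\tau_0,\tau_1)$, and $V=\langle u\rangle\oplus W$. The space $A$ consists of the forms in $W_\C$ divisible by $\pi=\tau_0+i\tau_1$.
\item[(b)] $W=z_0\langle z_0,z_1,z_2\rangle$ and $V=\langle u,z_1^2+z_2^2\rangle\oplus W$. Moreover $A=\langle z_0^2,z_0\pi\rangle$ with $\pi=z_1+iz_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear space $\Pi=\{A=0\}\subset\P^{N-2}$ has dimension $d-1$, and it meets $\bar\Pi$ in the space $\{W=0\}$ of dimension $d-2$. By \eqref{eq:zeta}, $\zeta$ is a section of $\cO(1)$ on $X'\setminus\Pi$. If $\Pi\not\subset X'$, projective normality would give $\zeta\in V_\C$, contradicting the nondegeneracy of $X$. So $X'$ contains $\Pi$ and $\bar\Pi$.

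If $c=2$, then $X'=\P^d$ and (a) holds. Otherwise $X'$ is a cone over a smooth nonlinear variety $X_0$ of minimal degree. Both $\Pi$ and $\bar\Pi$ contain the vertex, since otherwise they would project onto $X_0$. If $X_0$ is a curve, it is a rational normal curve with real points, and (a) holds.

If $\dim X_0\ge2$, then $X_0$ contains two distinct conjugate linear divisors that meet. We go through the classification.
\begin{itemize}
\item The Veronese surface and smooth quadrics of dimension at least three have no linear divisors.
\item On a smooth scroll of dimension at least three, the linear divisors are the fibres, which are disjoint.
\item On a surface scroll of degree at least three, one of two meeting lines is the directrix. It is unique, hence real.
\end{itemize}
So $X_0$ is a quadric surface with two conjugate lines through a real point, that is, a sphere. Stereographic projection from that point gives (b).
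\end{proof}

In both cases we finish by passing to a larger variety of minimal degree.

\medskip\noindent\textbf{Case (a).}
Give $u$ weight $e$. By \eqref{eq:zeta}, the products of $\rho=\pi\zeta$ with $\tau_0^{e-1}$ and $\tau_1^{e-1}$ are polynomials. So $\rho$ is a polynomial of weighted degree $e+1$. For $G\in U_F$, put
\[
\wh G=\pi\bar\pi G=\re(\rho\bar\pi w_G)+\pi\bar\pi q_G .
\]
This polynomial has weighted degree $2e+2$ and is at most quadratic in $u$. Hence it is a quadratic form on the rational normal scroll whose space of linear forms is $\wh V=\tau_0V+\tau_1V$. Let $M=\{\ell\in\wh V\colon\ell^2\lesssim\wh F\}$. By Lemma \ref{lem:minimal}, $\wh G\in M\cdot M$.

Now substitute $\tau=(1,i)$, which is the zero of $\pi$. This substitution is injective on $M_\C$. Indeed, an element of the kernel equals $\pi\ell'$ with $\ell'\in V_\C$ and $|\ell'|^2\lesssim F$, so the real and imaginary parts of $\ell'$ lie in $V_F=0$.

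The images are affine functions of $u$, and linearly independent affine functions have linearly independent pairwise products. So the substitution is also injective on $M_\C\cdot M_\C$. But it sends every $\wh G$ to a complex multiple of the single polynomial $\rho(u,1,i)$. Hence $\dim U_F\le1$.

\medskip\noindent\textbf{Case (b).}
Give $u$ weight two. By \eqref{eq:zeta}, the products of $\rho=z_0\zeta$ with $z_0$ and $\pi$ are polynomials. So $\rho$ is a polynomial of weighted degree three, and each $G\in U_F$ is a polynomial of weighted degree four. Hence $G$ is a quadratic form on the cone over the Veronese surface whose space of linear forms $\wh V$ is spanned by $u$ and all quadratic forms in $z$. Let $M=\{\ell\in\wh V\colon\ell^2\lesssim F\}$. By Lemma \ref{lem:minimal}, $U_F\subset M\cdot M$.

Let $o$ be the point $u=0$, $z=(0,1,i)$. Then $V=\{\ell\in\wh V\colon\ell(o)=0\}$. The polynomial $z_0\rho\in V_\C\cdot V_\C$ vanishes to order at least two at $o$ and at $\bar o$, so $\rho$ vanishes at both points. By \eqref{eq:zeta}, $G(o)=0$ for all $G\in U_F$.

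Since $M\cap V=0$, evaluation at $o$ embeds the real vector space $M$ in $\C$. If $\dim M\le1$, we are done. If $\dim M=2$, evaluation maps $\Sym^2M$ onto $\C$ with a one-dimensional kernel, and again $\dim U_F\le1$. This completes the proof of Proposition \ref{prop:line}.\qed

\section{Counterexamples}\label{sec:counterexample}

For $x\in\R^3$, put
\[
s=x_2-x_1,\qquad b=x_2(x_2-2x_1),\qquad k=x_3^2+b,\qquad g=6k+2s(x_2-2x_1).
\]
Define biquadratics $F_\varepsilon(x,y)=y^TT_\varepsilon(x)y$ in $(3,4)$ variables by
\[
T_\varepsilon(x)=\begin{pmatrix}
8x_1^2+x_2^2+6x_3^2&-6x_1x_2&-4x_1x_3&(2-\varepsilon)x_3s\\
-6x_1x_2&4x_1^2+2x_2^2&-2x_2x_3&\varepsilon x_3s\\
-4x_1x_3&-2x_2x_3&3x_2^2+2x_3^2&b-\varepsilon k\\
(2-\varepsilon)x_3s&\varepsilon x_3s&b-\varepsilon k&2x_1^2+x_2^2+\varepsilon g
\end{pmatrix}.
\]
The upper left $3\times3$ block $S$ has the sign symmetries of the forms of Choi--Lam \cite{CL} and Buckley--\v{S}ivic \cite{BuS}.

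\begin{theorem}\label{thm:34}
For $0\le\varepsilon\le1/6$, the form $F_\varepsilon$ is a weak extremal of $\PB_{3,4}$. In particular, the weak extremal $F_{1/12}=\frac12(F_0+F_{1/6})$ is not strong.
\end{theorem}

\begin{proof}
\emph{Nonnegativity.} By homogeneity and continuity we may take $x_1=1$. Write $t=x_2$ and $Z=x_3^2$. The adjugate $B$ of $S$ has entries
\begin{align*}
B_{11}&=6t^4+12t^2+8Z,& B_{12}&=t(18t^2+20Z),\\
B_{22}&=3t^4+24t^2+20t^2Z+12Z^2,& B_{13}&=x_3(20t^2+16),\\
B_{33}&=2(t^2-4)^2+12(t^2+2)Z,& B_{23}&=tx_3(2t^2+40+12Z).
\end{align*}
Moreover $\det S=6f$, where
\[
f=8Z^2+(6t^4-20t^2)Z+t^2(t^2-4)^2 .
\]
If $t^2\ge10/3$, all three terms of $f$ are nonnegative. For smaller $t^2$, we get $f\geq0$ from
\[
8f=(8Z+3t^4-10t^2)^2+t^2(t^2-2)^2(32-9t^2).
\]
Thus the leading minors $S_{11}$, $B_{33}$, $6f$ are positive on a dense set. It suffices to prove that $\det T_\varepsilon\ge0$.

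Set
\begin{align*}
\gamma&=2Z+t(t-2)(t+1),\\
E&=(3t^2-4t-2)Z+t(t-2)(t^2-4),\\
r&=(6-\tfrac34\varepsilon)Z+(t-2)\bigl(9t-3-\tfrac38\varepsilon(t-2)\bigr).
\end{align*}
We have $\det T_\varepsilon=6f\,(T_\varepsilon)_{44}-h^TBh$, where $h$ consists of the first three entries of the last column. Expanding gives the two identities
\begin{align}
\det T_\varepsilon&=6\varepsilon fr+(t+2)^2\Bigl(2\gamma+\varepsilon(3t-4)Z-\tfrac{\varepsilon}2t(t-2)^2\Bigr)^2,\label{eq:det1}\\
\det T_\varepsilon&=\bigl((72\varepsilon-9\varepsilon^2)Z+24\varepsilon(4-t^2)\bigr)\gamma^2\notag\\
&\qquad+(24\varepsilon-2\varepsilon^2)E^2+\varepsilon(52t+80)E\gamma+4(t+2)^2\gamma^2.\label{eq:det2}
\end{align}
If $t\notin[0,2]$, then $r\ge0$, and \eqref{eq:det1} is nonnegative. If $t\in[0,2]$, the first line of \eqref{eq:det2} is nonnegative. The second line is a positive semidefinite form in $(E,\gamma)$, because $0<52t+80\le46(t+2)$ and
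\[
46^2\varepsilon^2\le16(24\varepsilon-2\varepsilon^2)\qquad\text{for }0\le\varepsilon\le1/6 .
\]

\emph{Weak extremality.} Let $\ell=\sum M_{ij}x_iy_j$ satisfy $\ell^2\le F_\varepsilon$. We first work on $y_4=0$, where $F_\varepsilon=y^TSy$. This form vanishes at
\[
x=(1,\pm2,0),\ y=(1,\pm1,0)\quad\text{(equal signs)},\qquad x=y=(1,\pm\sqrt2,\pm1)\quad\text{(all signs)}.
\]
It equals $6\lambda^4$ on the arc $x=(1,0,\lambda)$, $y=(\lambda,0,2)$. It equals $3\lambda^4$ on the arc $x=(0,\lambda,1)$, $y=(0,1,\lambda)$.

On both arcs $\ell=O(\lambda^2)$, which gives
\[
M_{13}=M_{32}=0,\qquad M_{11}=-2M_{33},\qquad M_{22}=-M_{33}.
\]
The first two zeros give $M_{11}+2M_{22}=0$ and $M_{12}+2M_{21}=0$. Hence the diagonal entries vanish. The other four zeros then give $M_{ij}+M_{ji}=0$ for $i,j\le3$. Altogether $M_{ij}=0$ for $i,j\le3$, so $\ell=y_4\,\mu(x)$ for a linear form $\mu$.

Next, $F_\varepsilon$ vanishes at $x=(1,1,\pm1)$, $y=(2,3,\pm3,\pm1)$, with equal signs. So $\mu=\kappa(x_2-x_1)$ for some $\kappa\in\R$. Finally, on the arc
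\[
x=(1,2,3\lambda),\qquad y=(1,1,2\lambda,-\lambda),
\]
we have $F_\varepsilon=(72+90\varepsilon)\lambda^4$ and $\ell=-\kappa\lambda$. Hence $\kappa=0$ and $\ell=0$.

The last assertion holds because $F_\varepsilon$ is affine in $\varepsilon$ and $F_0$, $F_{1/6}$ are not proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The positive cases were proved in Section \ref{sec:weak-strong}. In the remaining cases we may assume, after transposing, that $n\ge3$ and $m\geq4$. Regard $F_{1/12}$ as an element of $\PB_{n,m}$ that ignores the additional variables. It is still not strong. A bilinear form $\ell$ with $\ell^2\le F_{1/12}$ vanishes when $x_1=x_2=x_3=0$ and when $y_1=\dots=y_4=0$. So it involves only the original variables, and it is zero by Theorem \ref{thm:34}.
\end{proof}

It remains to show that the degree bound in Theorem \ref{thm:variety} is optimal. Let $X\subset\P^4$ be the smooth rational curve parametrized by $(1:t:t^3:t^5:t^6)$. It has degree six and codimension three, and $R_2$ consists of all polynomials of degree at most twelve. The form
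\[
F=t^4(1+t)^2+t^6(1+t)^2
\]
is not a strong extremal. Comparing orders at $0$, $-1$ and $\infty$ shows that any $\ell\in V_F$ equals $t^2(1+t)(\alpha+\beta t)$. Linear forms on $X$ contain neither $t^2$ nor $t^4$, so $\alpha=\beta=0$. Thus $F$ is a weak extremal, and the proof of Theorem \ref{thm:variety} is complete.

\end{document}
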